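# On the best constant of $L^p$ Hardy–Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^p$ Hardy–Sobolev inequality with optimal Hardy term at the origin and a logarithmic weight. In all sufficiently high dimensions we compute its best constant for every $2\le p<n$ and every value of the parameter in the weight. In the remaining dimensions we compute it when this parameter is small or large. For $1<p<2$ the corresponding formula is false.

## 1 Introduction

Let $1<p<n$, $p^*=np/(n-p)$, and let $B_1\subset\mathbb R^n$ be the unit ball. Hardy's inequality
$$\int_{B_1}|\nabla u|^pdx\ge\Big(\frac{n-p}{p}\Big)^p\int_{B_1}\frac{|u|^p}{|x|^p}dx,\qquad u\in C_0^\infty(B_1),\tag{1.1}$$
holds with an optimal constant which is not attained. Since the work of Brezis and Vázquez [BV], many remainder terms have been found for it. The best constant in Sobolev's inequality $\|\nabla u\|_p^p\ge S_{n,p}\|u\|_{p^*}^p$ is, by Aubin [A] and Talenti [T],
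$$S_{n,p}=n\Big(\frac{n-p}{p-1}\Big)^{p-1}\Big(\frac{p-1}{p}\,|\mathbb S|\,\mathrm B\big(\tfrac np,n-\tfrac np\big)\Big)^{p/n}.$$
Here $|\mathbb S|$ is the area of $S^{n-1}$ and $\mathrm B$ is Euler's beta function.

The two inequalities can be combined at the cost of a logarithm. Put $X_1(a,s)=(a-\ln s)^{-1}$ with $a>0$. Then for $u\in C_0^\infty(B_1)$,
$$\int_{B_1}|\nabla u|^pdx\ge\Big(\frac{n-p}{p}\Big)^p\int_{B_1}\frac{|u|^p}{|x|^p}dx+C_{n,p}(a)\Big(\int_{B_1}X_1^{\frac{2n-p}{n-p}}(a,|x|)\,|u|^{p^*}dx\Big)^{\frac{n-p}{n}},\tag{1.2}$$
and the power of $X_1$ cannot be lowered. For $p=2$ this is due to Filippas and Tertikas [FT]. For general $p$, Barbatis, Filippas and Tertikas [BFT] proved a subcritical version and asked about (1.2). It was then established by Gkikas and Psaradakis [GP], with an unspecified constant. From now on $C_{n,p}(a)$ denotes the best constant.

For $p=2$, Adimurthi, Filippas and Tertikas [AFT] showed that
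$$C_{n,2}(a)=\min\Big\{a,\frac1{n-2}\Big\}^{\frac{2(n-1)}n}S_{n,2}\tag{1.3}$$
and that there is no minimizer. Barbatis and Tertikas [BT] obtained sharp constants for subcritical remainder terms and in hyperbolic space, again with $p=2$. To our knowledge, no value of $C_{n,p}(a)$ has been determined for $p\ne2$. To state our results we define
$$K_{n,p}=\frac{2n(p-1)}{p(n-p)}\Big(\frac{n-p}{p}\Big)^{p-2}\Big(\frac{n-p}{p}\,|\mathbb S|\,\mathrm B\big(\tfrac np,\tfrac np\big)\Big)^{p/n},\qquad a_{n,p}=\Big(\frac{K_{n,p}}{S_{n,p}}\Big)^{\frac n{2n-p}}.$$

**Theorem A.** *There are absolute constants $p_0,\lambda_0$ with the following property. Let $2\le p<n$, and assume that $p\ge p_0$ or $n\ge\lambda_0p$. Then*
$$C_{n,p}(a)=\begin{cases}K_{n,p},& a\ge a_{n,p},\\[2pt] a^{\frac{2n-p}{n}}S_{n,p},&0<a<a_{n,p},\end{cases}\tag{1.4}$$
*and there is no $W_0^{1,p}(B_1)$ minimizer. In particular, in every dimension $n\ge\lambda_0p_0$ this holds for all $2\le p<n$ and all $a>0$.*

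For $p=2$ we have $a_{n,2}=1/(n-2)$, and (1.4) reduces to (1.3). Without any restriction on the dimension we have:

**Theorem B.** *Let $2\le p<n$ and $\Lambda=\Lambda_0\big(1+\frac1{n-p}\big)$, where $\Lambda_0$ is a sufficiently large absolute constant. Then (1.4) holds for $a\ge\Lambda a_{n,p}$ and for $a\le a_{n,p}/\Lambda$. Among radial functions, the best constant in (1.2) is $K_{n,p}$ for all $a\ge0$.*

These constants do not depend on the domain.

**Corollary.** *Let $\Omega$ be a bounded domain containing the origin and $D=\sup_\Omega|x|$. Replace $B_1$ by $\Omega$ and $X_1(a,|x|)$ by $X_1(a,|x|/D)$ in (1.2). In the cases covered by Theorems A and B, the best constant is still given by (1.4).*

The assumption $p\ge2$ cannot be removed.

**Theorem C.** *Let $1<p<2$ and $n\ge2$. Then $C_{n,p}(a)<K_{n,p}$ for every $a>0$, even among radial functions. Moreover $C_{n,p}(a)\to K_{n,p}$ as $a\to\infty$.*

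Thus $\sup_aC_{n,p}(a)=K_{n,p}$ for all $1<p<n$, and this value is reached at a finite $a$ exactly when $p\ge2$. We expect (1.4) to hold whenever $2\le p<n$, but we do not prove this. What remains open is the bounded region $2<p<p_0$, $n<\lambda_0p$, for $a$ in the interval omitted in Theorem B. We have not computed $p_0$, $\lambda_0$ or $\Lambda_0$.

In [AFT] the quotient is compared with a Sobolev quotient through a single radial change of variables. For $p\neq2$ the Hardy deficit is approximately quadratic on slowly varying functions, but of order $p$ on concentrated ones. We therefore apply Sobolev's inequality to a one-parameter family of radially deformed copies of $u$ and average. What remains is handled by Bliss's inequality [B] and by identities of Picone type (cf. [AH]). The substitution $y=v^{p/2}$ for radial functions, used below, appears in [BFT].

## 2 The proofs

Write $p'=p/(p-1)$ and
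$$h=\frac{n-p}p,\quad r=\frac n{n-p},\quad r'=\frac np=h+1,\quad q=pr,\quad m=1+\frac1r,\quad c=\frac2{p'}.$$
We pass to the cylinder by
$$u=|x|^{-h}v(s,\vartheta),\qquad s=-h\ln|x|,\qquad \alpha=ha,\qquad\tau=s+\alpha .$$
Integrals are taken with respect to $ds\,d\vartheta$, where $d\vartheta$ is the normalized measure on $S^{n-1}$. We put $\nabla v=(v_s,h^{-1}\nabla_\vartheta v)$. The unit vector in the $s$ direction is $\mathbf e$, and $Z_1=Z\cdot\mathbf e$.

By density we may assume that $v\ge0$ is Lipschitz, with compact support in $\{s>0\}$. Let $f=v^p$, and let $\bar f(s)$ be its spherical mean. On $\{v>0\}$ let $Z=\nabla v/v$ and $Y=Z+\mathbf e$. Finally define
$$F(Z)=|\mathbf e+Z|^p-1-pZ_1,\qquad F_b(Z)=b^pF(Z/b)=|b\mathbf e+Z|^p-b^p-pb^{p-1}Z_1 .$$
Then
$$C_{n,p}(a)=|\mathbb S|^{p/n}h^{p-2}\inf_v\frac{E[v]}{\|\tau^{-m}f\|_r},\qquad E[v]=\int\big(|\nabla v+v\mathbf e|^p-v^p\big)=\int fF(Z).\tag{2.1}$$

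On the whole cylinder, Sobolev's inequality reads
$$\Sigma\,\|w^p\|_r\le\int|\nabla w+w\mathbf e|^p,\qquad\Sigma=rp\,(p')^{p-1}\Big(\frac h{p'}\,\mathrm B\big(\tfrac np,\tfrac n{p'}\big)\Big)^{p/n}.\tag{2.2}$$
Bliss's inequality [B] states that, for $y(0)=0$,
$$k\,\|\tau^{-m}y^2\|_{L^r(0,\infty)}\le c\int_0^\infty y'^2d\tau,\qquad k=cr\big(h\,\mathrm B(\tfrac np,\tfrac np)\big)^{p/n},\tag{2.3}$$
with equality for $y_L(\tau)=\tau(1+(\tau/L)^{1/h})^{-h}$, $L>0$.

After division by $|\mathbb S|^{p/n}h^{p-2}$, the numbers $K_{n,p}$ and $a^mS_{n,p}$ become $k$ and $\Sigma\alpha^m$. Hence $\alpha_*:=ha_{n,p}$ satisfies $\Sigma\alpha_*^m=k$. Stirling's formula gives, uniformly for $2\le p<n$,
$$\alpha_*^m=\frac c4\,e^{O(p/n)}.\tag{2.4}$$
In particular $\alpha_*$ lies between two positive absolute constants.

**Lemma 2.1.** *Let $2\le p<n$. Then $C_{n,p}(a)\le\min\{K_{n,p},a^mS_{n,p}\}$. The radial best constant is $K_{n,p}$ for all $a\ge0$.*

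*Proof.* As in [AFT], test (1.2) with almost optimal functions for Sobolev's inequality supported in a small ball about $x_0$, and let $|x_0|\to1$. This gives the bound $a^mS_{n,p}$.

Next take $v=L^{1/p}\chi(s/L)$, with $\chi\ge0$ Lipschitz and compactly supported in $(0,\infty)$. As $L\to\infty$, dominated convergence gives
$$E[v]\to c\int\big((\chi^{p/2})'\big)^2,\qquad \|\tau^{-m}f\|_r\to\|s^{-m}\chi^p\|_r .$$
Choose $\chi=(y^{2/p}-\varepsilon)_+$, with $y\geq 0$ smooth, compactly supported and almost optimal in (2.3). This gives the bound $K_{n,p}$.

Conversely, $F(z\mathbf e)\ge\frac{p(p-1)}2z_+^2$. For radial $v$ and $y=v^{p/2}$ we therefore have $E[v]\ge c\int(y')_+^2$. Applying (2.3) to $\int_0^s(y')_+\ge y$ gives $E[v]\ge k\|s^{-m}f\|_r$. ∎

The case $p=2$ is contained in [AFT]. So, until the proof of Theorem C, we assume $p>2$, and $C$ denotes absolute constants. By Lemma 2.1, formula (1.4) is equivalent to
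$$E[v]\ge\Sigma\|\omega f\|_r,\qquad\text{where }\ \omega=\mu\tau^{-m},\quad\mu=\min\{\alpha,\alpha_*\}^m.\tag{2.5}$$
We normalize $\|\omega f\|_r=1$ and put
$$\tilde v=\omega^{1/p}v,\quad\tilde f=\omega f,\quad g=\frac m{p\tau},\quad\tilde Y=Y-g\mathbf e=\mathbf e+\frac{\nabla\tilde v}{\tilde v},\quad\mathcal A=|\tilde Y|^p-|\tilde Y_1|^p.$$

For $\nu>-1$ and $\beta=(1+\nu)^{1/(p-1)}$ we have the identity
$$F(Z)=p\nu Z_1-H(\nu)+F_\beta(Y-\beta\mathbf e),\qquad H(\nu)=(p-1)\big((1+\nu)^{p'}-1\big)-p\nu.\tag{2.6}$$
Since $H''=p'(1+\nu)^{p'-2}$, we have $H(\nu)\le\nu^2/c$ for $\nu\ge0$, and $H(\nu)\le2\nu^2$ for $|\nu|\le\frac12$. The standard bound $F_\beta(W)\ge2^{-p}|W|^p$ gives
$$1+F_\beta(Y-\beta\mathbf e)\ge10^{-p}(3+|Y|)^p,\qquad0<\beta\le2.\tag{2.7}$$

**Lemma 2.2.** *If $0<b\le\beta$, then $F_b\le(\beta/b)^{p-2}F_\beta$.*

*Proof.* Put $\lambda=(b/\beta)^{p-2}$, $d=\beta-b$, and
$$\psi(x)=|x|^{p-2}x-\lambda|x-d|^{p-2}(x-d).$$
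We must show that $|Y|^p-\lambda|Y-d\mathbf e|^p-p\psi(\beta)Y_1$ is smallest at $Y=\beta\mathbf e$. For fixed $|Y|$ this function is concave in $Y_1$, so it suffices to consider $Y=x\mathbf e$. Its derivative is then $p(\psi(x)-\psi(\beta))$.

The function $\psi$ is nondecreasing on $[d,\infty)$, and $\psi\le d^{p-1}=\psi(d)$ on $[0,d]$. On $(-\infty,0]$ it is largest at $x=-b$, where
$$\psi(-b)=\lambda\beta^{p-1}-b^{p-1}\le\beta^{p-1}-\lambda b^{p-1}=\psi(\beta).$$
So the derivative is nonpositive for $x\le\beta$ and nonnegative for $x\ge\beta$. ∎

**The Aubin–Talenti profile.** Let
$$\phi(\xi)=-h\ln(1+e^{-p'\xi/h}),\qquad\gamma=\phi',\qquad V=Ae^{\phi(\xi)-\xi},$$
with $A$ chosen so that $\int V^qd\xi=1$. Then $V$ is optimal in (2.2), so $\int V^p\gamma^pd\xi=\Sigma$.

We also regard $V$ and $\gamma$ as functions of $t=-\phi(\xi)\in(0,\infty)$. Then $|dt|=\gamma\,d\xi$, $\gamma=p'(1-e^{-t/h})$, and
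$$\mathsf k:=\frac{V^q}{\gamma}=\mathrm{const}\cdot e^{-rt}(1-e^{-t/h})^{\frac n{p'}-1},\qquad R:=V^p\gamma^{p-1}=\mathrm{const}\cdot e^{-t}(1-e^{-t/h})^{\frac n{p'}}.$$
Under the probability measure $\mathsf k\,dt$, the variable $\gamma/p'$ has the beta distribution with parameters $(n/p',n/p)$. Hence $\gamma$ has mean one, and
$$\int_0^\infty\mathsf k\,dt=\int_0^\infty V^qdt=1,\qquad R+R'=\Sigma\,\mathsf k.\tag{2.8}$$
For the last identity, note that the two sides are proportional and have the same integral.

Since $e^{rt}\mathsf k$ is nondecreasing, $\mathsf k\le r$. Consequently $V^q\le2r$ and $V^p\le3$. Also $\gamma\le2$, and $\gamma^{p-1},\gamma^{p-2}\le3$.

**Proposition 2.3.** *Let $s_0\ge0$. There is a function $\theta\ge0$ on $\mathbb R$ with $\|\theta\|_{r'}\le1$ such that, with*
$$\theta_0=\int_0^\infty\theta(s_0+t)V^pdt\le1,\qquad\Theta(s)=\int_0^\infty\theta(s+t)R\,dt\le3,$$
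*we have*
$$\Sigma\le\theta_0\int_{s<s_0}\tilde f|\tilde Y|^p+\int_{s>s_0}\tilde f\big(\Theta|\tilde Y_1|^p+M\mathcal A\big)+\mathcal E.\tag{2.9}$$
*Here $M\ge3$ and $\mathcal E$ may be taken as follows.*

*(a) In all cases, $M=C\big(1+\frac1{n-p}\big)$ and $\mathcal E=0$.*

*(b) If $n-1<p<n$, and $p$ and $s_0$ exceed an absolute constant, one may instead take*
$$M=C\tau^{1/2},\qquad\mathcal E=2\int_{s>s_0-1}\tau^{-p/3}f\,(3+|Y|)^p.$$

*Proof.* (a) For $j>s_0$ define $\xi_j$ by $j+\phi(\xi_j)=s_0$, and set
$$s_j(\xi)=\begin{cases}s_0+\xi-\xi_j,&\xi\le\xi_j,\\ j+\phi(\xi),&\xi\ge\xi_j,\end{cases}\qquad w_j(\xi,\vartheta)=Ae^{s_j(\xi)-j-\xi}\,\tilde v(s_j(\xi),\vartheta).$$
The corresponding function on $\mathbb R^n$ is bounded, has compact support, and has gradient $O(1/|x|)$. So (2.2) applies to $w_j$. Changing variables from $\xi$ to $s=s_j(\xi)$ gives
$$N_j:=\int w_j^q=V^q(j-s_0)\int_{s<s_0}\tilde f^r+\int_{s_0<s<j}\mathsf k(j-s)\tilde f^r$$
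and
$$\Sigma N_j^{1/r}\le V^p(j-s_0)\int_{s<s_0}\tilde f|\tilde Y|^p+\int_{s_0<s<j}\frac{V^p}{\gamma}\,\tilde f\,\big(\gamma^2\tilde Y_1^2+\zeta^2\big)^{p/2}.\tag{2.10}$$
Here $\zeta^2=|\tilde Y|^2-\tilde Y_1^2$, and in the last integral $V$ and $\gamma$ are evaluated at $t=j-s$. Differentiation in $\zeta^2$ shows that
$$(\gamma^2\tilde Y_1^2+\zeta^2)^{p/2}\le\gamma^p|\tilde Y_1|^p+3\mathcal A .$$

By (2.8), $\int_{s_0}^\infty N_j\,dj=\int\tilde f^r=1$. Put $\theta(j)=N_j^{1/r'}$ for $j>s_0$, and $\theta=0$ elsewhere. Multiply (2.10) by $\theta(j)$ and integrate in $j$. This gives (2.9), with the coefficient of $\mathcal A$ equal to
$$3\int_0^\infty\theta(s+t)V^p\gamma^{-1}dt .$$

Hölder's inequality and (2.8) give the stated bounds on $\theta_0$ and $\Theta$. They also bound the part of the last integral where $\gamma\ge\frac12$ by $2$. Where $\gamma<\frac12$ we have $\partial_\xi V^p\le-\frac p2V^p$. Since $\theta\le2r$, that part is at most
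$$2r\int_{\gamma<1/2}V^pd\xi\le\frac{12r}p=12\Big(\frac1p+\frac1{n-p}\Big).$$

(b) Let $\delta_j=(j+\alpha)^{-1/2}\le\frac12$. On $\xi>\xi_j$ replace the slope $s_j'=\gamma$ by $\max\{\gamma,\delta_j\}$, and keep the formula for $w_j$. Now let $N_j$ be the integral of $w_j^q$ over the unmodified part only, and define $\theta$ as before.

Since $h<1$, we have $\gamma\ge\frac12$ for $t\ge1$. Hence $1/\gamma\le C\tau^{1/2}$ on the unmodified part with $s>s_0$. By Hölder's inequality, the unmodified parts contribute at most the first two terms on the right of (2.9), with $M=C\tau^{1/2}$.

The modified part starts at a value of $s$ in $[\max\{s_0,j-1\},j]$. Its energy is at most
$$3\int_{s>\max\{s_0,j-1\}}e^{-p(s-j)_+}\tilde f\,\big(\delta_j^{p-1}|\tilde Y_1|^p+\delta_j^{-1}\mathcal A\big).$$
In this region $\delta_j^{-1}\le(\tau+1)^{1/2}$ and $\delta_j^{p-1}\le\tau^{-(p-1)/2}e^{p(s-j)_+/2}$. Integrate against $\theta(j)$ and use Hölder's inequality. The coefficient of $\mathcal A$ is then at most $C\tau^{1/2}$. That of $|\tilde Y_1|^p$ is at most $C\tau^{-(p-1)/2}\le\tau^{-p/3}$, which costs at most $\mathcal E/2$.

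Finally, $\int N_j\,dj=1-L$ for some $L\ge0$, and we must add $\Sigma L$. Since $\mathrm B(n/p',n/p)\ge\mathrm B(n,2)$,
$$\int_{\gamma<\tau^{-1/2}}\mathsf k\,dt\le n(n+1)\tau^{-(p-1)/2}\le\tau^{-p/3}.$$
Therefore
$$L\le\int_{s>s_0}\tau^{-p/3}\tilde f^r\le\|\tau^{-p/3}\tilde f\,1_{s>s_0}\|_r .$$
Applying (2.2) to $\min\{1,(s-s_0+1)_+\}\,\tau^{-1/3}\tilde v$ gives $\Sigma L\le\mathcal E/2$. ∎

By (2.9),
$$E[v]-\Sigma\ge J_1+J_2-\mathcal E,\tag{2.11}$$
where
$$J_1=\int_{s<s_0}f\big[F(Z)-\theta_0\omega|\tilde Y|^p\big],\qquad J_2=\int_{s>s_0}f\big[F(Z)-\omega\Theta|\tilde Y_1|^p-\omega M\mathcal A\big].$$

To estimate $J_2$ we introduce, for all $\tau>0$, the continuous potential
$$P=\omega(\Theta-\Theta')=\Sigma\omega\int_0^\infty\theta(s+t)\mathsf k\,dt\ge0.$$
Young's inequality gives $\|\tau^mP\|_{r'}\le\Sigma\mu$. Put $\ell=\Sigma\mu/k\le1$. By Hölder's inequality and (2.3), $\int Py^2\le\ell c\int y'^2$ for all $y\in C_0^\infty(0,\infty)$.

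Hence the equation $\ell cy''+Py=0$ has a positive solution on $(0,\infty)$. This solution is concave, so $0\le y'/y\le1/\tau$. Thus $\nu_0=\ell cy'/y$ satisfies
$$-\nu_0'\ge\nu_0^2/c+P,\qquad0\le\nu_0\le\ell c/\tau.\tag{2.12}$$

**Lemma 2.4.** *There are absolute constants $T,C_0$ such that, if $\tau_0:=s_0+\alpha\ge T$ and $\omega M\le\frac18$ for $s\ge s_0$, then*
$$J_2\ge\big(\omega\Theta-\nu_0-C_0\tau^{-3}\big)\bar f\,\Big|_{s=s_0}+\tfrac12\,10^{-p}\int_{s>s_0}\tau^{-4}f\,(3+|Y|)^p.$$

*Proof.* Let $\tilde z=\tilde Y_1-1$. Then $|\tilde Y_1|^p=1+p\tilde z+F(\tilde z\mathbf e)$ and $\tilde f_s=p\tilde z\tilde f$. Integration by parts gives
$$J_2=\omega\Theta\bar f\,\big|_{s=s_0}+\int_{s>s_0}f\big[F(Z)-\omega\Theta F(\tilde z\mathbf e)-\omega M\mathcal A-P\big].\tag{2.13}$$

Let $0\le\nu\le3/\tau$, $\beta=(1+\nu)^{1/(p-1)}$, $b=\beta-g$ and $W=Y-\beta\mathbf e$. Then $|b-1|\le6/(p\tau)$. For large $T$ it follows that
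$$(\beta/b)^{p-2}\le2,\qquad F((b-1)\mathbf e)\le C\tau^{-2},\qquad|b^{p-1}-1|\le C/\tau .$$
We also have
$$F(\tilde z\mathbf e)=F_b(W_1\mathbf e)+F((b-1)\mathbf e)+p(b^{p-1}-1)W_1,\qquad F_b(W_1\mathbf e)+\mathcal A=F_b(W).$$
Since $\Theta\le M$, Lemma 2.2 yields
$$\omega\Theta F(\tilde z\mathbf e)+\omega M\mathcal A\le\tfrac14F_\beta(W)+C\omega\Theta\tau^{-2}+p\varepsilon W_1,\qquad\varepsilon=\omega\Theta(b^{p-1}-1).$$
By (2.6), $F(Z)\ge p\sigma Z_1-2\sigma^2$ for all $Z$ and all $|\sigma|\le\frac12$. Rescaling this gives $p\varepsilon W_1\le\frac14F_\beta(W)+C\varepsilon^2$, and $\varepsilon^2\le C\omega\Theta\tau^{-2}$. Using (2.6) once more, we obtain
$$F(Z)-\omega\Theta F(\tilde z\mathbf e)-\omega M\mathcal A\ge p\nu Z_1-\frac{\nu^2}c-C_1\omega\Theta\tau^{-2}+\tfrac12F_\beta(W),\tag{2.14}$$
with $C_1$ absolute.

Next, $P=(1-m/\tau)\omega\Theta-(\omega\Theta)'$. By (2.12), for $\tau\ge4$,
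$$\int_\tau^\infty\omega\Theta\le2\int_\tau^\infty P\le\frac4\tau .$$
We choose
$$\nu=\nu_0+\eta\tau^{-2},\qquad\eta(\tau)=\frac1\tau+C_1\int_\tau^\infty\omega\Theta\le\frac{C_0}\tau .$$
For large $T$ we have $\nu\le3/\tau$. Since $\nu_0\le c/\tau$, (2.12) gives
$$-\nu'-\frac{\nu^2}c-P\ge-\eta'\tau^{-2}-\eta^2\tau^{-4}\ge C_1\omega\Theta\tau^{-2}+\tfrac12\tau^{-4}.$$
Insert (2.14) into (2.13), integrate $p\nu Z_1f=\nu f_s$ by parts, and apply (2.7). ∎

For a positive, locally Lipschitz function $b(s)$ we put
$$Q[b]=pb^{p-1}+(p-1)b^{p-2}(-b'-b^2).$$
We also set $b_1(s)=\dfrac{p-2}{ps}$.

**Lemma 2.5.** *Assume $\alpha\le\alpha_*$, so that $\omega=(\alpha/\tau)^m$. Let $b\ge b_1$ be locally Lipschitz on $(0,s_0]$, and put $\beta=b+g$, $W=Y-\beta\mathbf e$ and $\mathcal D=Q[\beta]-\theta_0\omega Q[b]-1$. Then*
$$J_1=\big(\beta^{p-1}-\theta_0\omega b^{p-1}-1\big)\bar f\,\Big|_{s=s_0}+\int_{s<s_0}f\big[\mathcal D+F_\beta(W)-\theta_0\omega F_b(W)\big],\tag{2.15}$$
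*and $F_\beta\ge\omega F_b$. Moreover:*

*(i) Almost everywhere on $\{b=b_1\}$,*
$$\mathcal D+1\ge\beta^{p-2}\big(p(1-\omega)\beta+\omega/\tau\big).$$

*(ii) Suppose $\alpha\le1$ and $\tau_0\ge3$. Let $\nu\ge0$ be a decreasing $C^1$ function satisfying, on $(0,s_0)$,*
$$-\nu'-\frac{\nu^2}c\ge\theta_0\omega\Big[1+(1+\nu)\Big(-\nu'-\frac{mc}{2\tau^2}\Big)_+\Big].\tag{2.16}$$
*Then the choice $b=\max\{b_1,(1+\nu)^{1/(p-1)}-g\}$ gives $\mathcal D\ge0$, and $\beta^{p-1}=1+\nu$ at $s_0$.*

*Proof.* Expand $|Y|^p$ about $\beta\mathbf e$ and $|\tilde Y|^p$ about $b\mathbf e$. Integrate the linear terms by parts, using $pfY_1=f_s+pf$ and $\omega'=-pg\omega$. This gives (2.15). The inequality $F_\beta\ge\omega F_b$ follows from Lemma 2.2, because
$$(\beta/b)^{p-2}\le e^{(p-2)g/b_1}=e^{ms/\tau}\le(\tau/\alpha)^m .$$

(i) For $b=b_1$, the quantity $-\beta'-\beta^2$ is the variance of a random variable taking the values $1/s$, $1/\tau$, $0$ with probabilities $\frac{p-2}p$, $\frac mp$, $\frac{2-m}p$. Write this variance as a sum over pairs of values, and keep the two pairs containing $1/s$. With the arithmetic–geometric mean inequality we get
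$$-\beta'-\beta^2\ge\frac{2(p-2)}{p^2s^2}\Big[\frac m2\Big(\frac\alpha\tau\Big)^2+1-\frac m2\Big]\ge\frac{2(p-2)}{p^2s^2}\,\omega=\omega(-b'-b^2)\ge0.$$
Hence
$$\mathcal D+1\ge p(\beta^{p-1}-\omega b^{p-1})\ge p\beta^{p-2}(\beta-\omega b),$$
and (i) follows from $b=\beta-g$.

(ii) Here $\beta\ge1$. On $\{b=b_1\}$, part (i) gives $\mathcal D+1\ge2(1-\omega)+\omega/\tau\ge1$. The last step is clear for $\tau\le1$, and follows from $\omega\le1/\tau$ otherwise.

Elsewhere $\beta^{p-1}=1+\nu$, so
$$Q[\beta]=1-H(\nu)-\nu'\ge1-\nu'-\nu^2/c .$$
We also have $pb^{p-1}-(p-1)b^p\le1$, $\;b^{p-2}\le1+\nu$, and $-(p-1)b'\le-\nu'-\frac{mc}{2\tau^2}$. Thus $Q[b]$ is at most the square bracket in (2.16), and $\mathcal D\ge0$.

At $s_0$ we have $1-g\ge\frac23>b_1$, so $\beta^{p-1}=1+\nu$ there. ∎

Suppose that Lemmas 2.4 and 2.5 apply, with $\mathcal D\ge0$ and $\mathcal E=0$. Then (2.11) gives
$$E[v]-\Sigma\ge\Delta\,\bar f(s_0),\qquad\Delta=\Big[\beta^{p-1}-1+\omega(\Theta-\theta_0b^{p-1})-\nu_0-C_0\tau^{-3}\Big]_{s=s_0}.\tag{2.17}$$

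**Proof of Theorem A.** As a function of $s$, the weight $\omega$ is largest when $\alpha=\alpha_*$. It therefore suffices to take $\alpha=\alpha_*$. We show that
$$E[v]\ge\Sigma\|\omega f\|_r+\varepsilon\bar f(s_0),\tag{2.18}$$
with $\varepsilon>0$ and $s_0>0$ independent of $v$.

*Case 1: $n/p$ is large.* We choose absolute constants $\delta$ and $\tau_0$ below, and then let $h\to\infty$. All $o(1)$ terms are uniform in $p$ and $v$, and locally uniform in $\tau>0$. By (2.4),
$$\tfrac13\le\alpha\le1,\qquad m=2+o(1),\qquad\omega=\frac c{4\tau^2}+o(1).$$
We use Proposition 2.3(a). Since $M\le C$, Lemma 2.4 applies when $\tau_0$ is large.

Under $\mathsf k\,dt$, the variable $G=pe^{-t/h}$ has mean $1$ and variance $\frac{p-1}{n+1}\le\frac1h$. Moreover $\gamma=1+\frac{1-G}{p-1}$, and
$$|R-V^p|\le3V^p|G-1|,\qquad R'=V^p\gamma^{p-2}\Big(p'(G-1)+\frac Gh\Big).$$
As $V^q\le2\mathsf k$ and $r\le2$, both $R-V^p$ and $R'$ are $O(h^{-1/2})$ in $L^r(dt)$. By Hölder's inequality, $\Theta(s_0)=\theta_0+o(1)$ and $\Theta'=o(1)$. Hence
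$$P=\frac{c\,\theta_0}{4\tau^2}+o(1).$$

Define $\kappa\in[\frac12,1]$ by $4\kappa(1-\kappa)=\theta_0$, and put $\kappa_0=\tau\nu_0/c\in[0,1]$. Wherever $\kappa_0\ge\kappa$, (2.12) gives
$$\tau\kappa_0'\le\kappa_0(1-\kappa_0)-\kappa(1-\kappa)+o(1)\le-(\kappa_0-\kappa)^2+o(1).$$
Fix $\sigma>0$. If $\kappa_0(\tau_0)>\kappa+\sigma$ and $h$ is large, then $\tau\kappa_0'\le-\sigma^2/2$ on $[\tau_0e^{-4/\sigma^2},\tau_0]$. This would force $\kappa_0>1$ at the left endpoint. Therefore
$$\nu_0(\tau_0)\le c\kappa/\tau_0+o(1).\tag{2.19}$$

We now apply Lemma 2.5(ii) with
$$\nu=c\kappa\tau^{-1}+\delta(\tau^{-2}+\tau^{-3}).$$
Put $\rho=c(1-\kappa)\tau^{-2}$. The left side of (2.16) is at least $\kappa\rho+(\delta-C\delta^2)\tau^{-4}$. The right side is at most
$$\kappa\rho+C\rho\big(\delta(2\tau^{-3}+3\tau^{-4})-\rho\big)_++o(1)\le\kappa\rho+C\delta^2\tau^{-4}+o(1).$$
So (2.16) holds for a small absolute $\delta$, once $h$ is large in terms of $\tau_0$. By (2.19) and $b^{p-1}\le1+\nu$ at $s_0$,
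$$\Delta\ge\delta\tau_0^{-2}-C\tau_0^{-3}-o(1).$$
Fixing $\tau_0$ large, and then taking $h$ large, proves (2.18).

*Case 2: $p$ is large.* We use Proposition 2.3(a) if $n-p\ge1$, and Proposition 2.3(b) otherwise. In both cases $\omega M\le C\tau^{-1/2}$. Fix a large absolute $s_0$, so that Lemma 2.4 applies. Take $b=\frac{p-2}p\,\psi$, where
$$\psi(s)=\frac1s\quad\text{for }0<s\le\tfrac12,\qquad\psi(s)=\frac1{1-\frac12e^{1-2s}}\quad\text{for }s\ge\tfrac12.$$
Then $\psi$ is continuous and $\psi\ge1/s$. On $(0,\frac12]$ we have $\beta\ge\frac32$, so Lemma 2.5(i) gives $\mathcal D\ge0$ for large $p$.

On $[\frac12,s_0]$ we have $-\psi'=2\psi(\psi-1)$. Therefore
$$Q[\beta]=p\beta^{p-2}\big(\psi(\psi-1)+O(1/p)\big),\qquad Q[b]=pb^{p-2}\big(\psi(\psi-1)+O(1/p)\big).$$
On this interval $\psi-1$ and $1-\omega$ are bounded below by positive absolute constants. Since $b\le\beta$, it follows that $\mathcal D\ge1$ there for large $p$. Also
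$$\Delta\ge(1-\omega)\beta^{p-1}\big|_{s=s_0}-C\ge1.$$
This proves (2.18) when $\mathcal E=0$.

It remains to absorb $\mathcal E$ when $n-p<1$. On $[s_0-1,s_0]$ we have $\beta\le2$ and $\omega(\beta/b)^{p-2}\le\frac12$. By Lemma 2.2 and (2.7), the square bracket in (2.15) is at least $\frac12 10^{-p}(3+|Y|)^p$ there. Together with Lemma 2.4, this gives
$$J_1+J_2\ge\Delta\bar f(s_0)+\tfrac12\,10^{-p}\int_{s>s_0-1}\tau^{-4}f\,(3+|Y|)^p.$$
The last term dominates $\mathcal E$ when $p\ge24$ and $s_0-1\ge20^6$. So (2.18), and with it (1.4), is proved.

Finally, (2.18) extends by density to $W_0^{1,p}(B_1)$, for every $a>0$. A minimizer $u\ge0$ would therefore have zero trace on the sphere $\{s=s_0\}$. But its Euler–Lagrange equation gives $-\Delta_pu\ge0$. By the weak Harnack inequality [Tr], $u$ is then locally bounded below by positive constants, a contradiction. ∎

**Proof of Theorem B.** The radial statement is part of Lemma 2.1. For the rest we use Proposition 2.3(a).

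Let $\alpha\ge\Lambda\alpha_*$ and take $s_0=0$. If $\Lambda_0$ is large, then $\alpha\ge T$ and $\omega M\le M/\Lambda\le\frac18$. Since $J_1=0$ and $\bar f(0)=0$, (2.11) and Lemma 2.4 give (2.5).

Now let $\alpha\le\alpha_*/\Lambda$. Fix an absolute $\tau_0\ge\max\{T,3\}$ with $C_0\tau_0^{-2}\le\frac18$. If $\Lambda_0$ is large, then
$$\alpha\tau_0\le\tfrac1{16},\qquad\ell\le\tfrac14,\qquad\omega M\le\tfrac18\ \text{ for }s\ge s_0 .$$
Take $\nu=c/(2\tau)$ in Lemma 2.5(ii). The positive part in (2.16) vanishes, and on $(0,s_0)$
$$-\nu'-\frac{\nu^2}c=\frac c{4\tau^2}\ge\frac{\alpha\tau_0}{\tau^2}\ge\omega .$$
So (2.16) holds. By (2.12),
$$\tau_0\Delta\ge\frac c2-2\alpha-\frac c4-\frac18\ge0,$$
and (2.17) gives (2.5). ∎

**Proof of the Corollary.** The lower bound follows from $\Omega\subset B_D$ by scaling. For the upper bound, the test functions of Lemma 2.1 can be supported in an arbitrarily small ball. This ball is centered either at the origin or at a point of $\Omega$ with $|x|/D$ arbitrarily close to $1$. ∎

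**Proof of Theorem C.** In this proof constants may depend on $n$ and $p$. Since $p<2$, we have $F(z\mathbf e)\le Cz^2$ for all real $z$. For some $\varepsilon>0$ we also have
$$F(z\mathbf e)\le\frac{p(p-1)}2z^2-\varepsilon z^3,\qquad0\le z\le2 .$$

Fix $\alpha$, and take $y=\min\{1,s\}\,y_L(\tau)$ and $v=y^{2/p}$. For $s\ge1$ we have $0\le v'/v\le2$. For $\tau\le L$ we have $y_L'^3/y_L\ge2^{-3h-3}/\tau$. Hence, as $L\to\infty$,
$$E[v]\le c\int_0^\infty y_L'^2d\tau-\varepsilon'\ln L+O(1),\qquad k\|\tau^{-m}f\|_r\ge c\int_0^\infty y_L'^2d\tau-O(1),$$
with $\varepsilon'>0$. Thus $E[v]<k\|\tau^{-m}f\|_r$ for large $L$.

Since $y$ is bounded and $fF\le Cy'^2$, this strict inequality persists when $y$ is multiplied by $\min\{1,(2-s/N)_+\}$ with $N$ large. The resulting radial function $u$ lies in $W_0^{1,p}(B_1)$. This proves $C_{n,p}(a)<K_{n,p}$.

For the limit, let $\alpha\ge1$ and $E[v]=1$. Put $y=\bar f^{1/2}$ and $z=\bar f'/(p\bar f)$. Jensen's inequality gives $\int\bar fF(z\mathbf e)\,ds\le1$. For $0<\eta\le1$ we have
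$$\bar fF(z\mathbf e)\ge(1+\eta)^{p-2}c\,y'^2\quad\text{where }0\le z\le\eta,\qquad\bar f'\le C_\eta\,\bar fF(z\mathbf e)\quad\text{where }z>\eta.$$
Let $y_1=\int_0^sy'\,1_{\{0\le z\le\eta\}}$. The derivative of $(y-y_1)_+^2$ is at most $\bar f'\,1_{\{z>\eta\}}$, so $y\le y_1+C_\eta^{1/2}$. Hence $\bar f\le C\tau$, and by (2.3),
$$\|\tau^{-m}\bar f\|_r^{1/2}\le\big((1+\eta)^{2-p}/k\big)^{1/2}+C_\eta^{1/2}\|\tau^{-m}\|_{L^r(\alpha,\infty)}^{1/2}.\tag{2.20}$$

It remains to estimate $\hat v=v-\bar f^{1/p}$. Since $F(Z)\ge\varepsilon\min\{|Z|^2,|Z|^p\}$, we have
$$|Z|^p\le\sigma^p+C\sigma^{p-2}F(Z),\qquad0<\sigma\le1 .$$
On $I_i=(i,i+1)\times S^{n-1}$, $i=0,1,\dots$, take $\sigma=(\alpha+i)^{-1/2}$. Poincaré's inequality on the sphere and Sobolev's inequality on $I_i$ give
$$\|\hat v\|^p_{L^q(I_i)}\le C\int_{I_i}f|Z|^p\le C(\alpha+i)^{1-p/2}.$$
Consequently
$$\int\tau^{-1-r}|\hat v|^q\le C\sum_{i\ge0}(\alpha+i)^{-1-q/2}\longrightarrow0\qquad\text{as }\alpha\to\infty,$$
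uniformly in $v$. Combine this with (2.20) by Minkowski's inequality. Letting $\alpha\to\infty$ and then $\eta\to0$ gives $\liminf_{a\to\infty}C_{n,p}(a)\ge K_{n,p}$. ∎

## References

[AFT] Adimurthi, S. Filippas, A. Tertikas, On the best constant of Hardy–Sobolev inequalities, *Nonlinear Anal.* 70 (2009), 2826–2833.

[AH] W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, *Nonlinear Anal.* 32 (1998), 819–830.

[A] T. Aubin, Problèmes isopérimétriques et espaces de Sobolev, *J. Differential Geom.* 11 (1976), 573–598.

[BFT] G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants, *Trans. Amer. Math. Soc.* 356 (2004), 2169–2196.

[BT] G. Barbatis, A. Tertikas, Best Sobolev constants in the presence of sharp Hardy terms in Euclidean and hyperbolic space, arXiv:1909.10212.

[B] G. A. Bliss, An integral inequality, *J. London Math. Soc.* 5 (1930), 40–46.

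[BV] H. Brezis, J. L. Vázquez, Blow-up solutions of some nonlinear elliptic problems, *Rev. Mat. Univ. Complut. Madrid* 10 (1997), 443–469.

[FT] S. Filippas, A. Tertikas, Optimizing improved Hardy inequalities, *J. Funct. Anal.* 192 (2002), 186–233.

[GP] K. T. Gkikas, G. Psaradakis, Optimal non-homogeneous improvements for the series expansion of Hardy's inequality, arXiv:1805.10935.

[T] G. Talenti, Best constant in Sobolev inequality, *Ann. Mat. Pura Appl.* 110 (1976), 353–372.

[Tr] N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967), 721–747.
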